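# An Elementary Proof of the Sum-Rate Theorems for Vector Coded Caching with Linear Precoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao, Bazco-Nogueras and Elia obtained closed forms for the downlink throughput of vector coded caching under matched-filter (MF), zero-forcing (ZF) and regularized zero-forcing (RZF) precoding. The hardest of these, the RZF formula, rests on the Marchenko–Pastur law, the derivative of its Stieltjes transform, and trace and rank-one perturbation lemmas. We give a short proof that needs none of these. In suitable coordinates a user's RZF beam is close to a geometric sequence, so the signal, the interference and the transmit power can all be read from one geometric series. The error is controlled by the Cauchy–Schwarz inequality and the fourth moment of a Gamma variable. The proof covers every load, SNR and caching gain. It gives almost sure convergence of the SINR, and an $O(L^{-1/2})$ error in the per-user rate for $L$ antennas. The MF and ZF formulas take a few lines each.

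**Index Terms:** Coded caching, regularized zero-forcing, large-system analysis, bidiagonalization.

## I. Introduction

Coded caching, due to Maddah-Ali and Niesen [1], lets receivers cancel interference by using content that they stored in advance. Its vector form, due to Lampiris and Elia [2], superimposes $G$ precoded signals, each meant for a group of $Q$ users. The caches remove the interference between groups, and the precoder deals with the interference inside each group.

Zhao, Bazco-Nogueras and Elia [3] determined what this scheme achieves at finite SNR over Rayleigh fading. Their throughput gains all follow from three sum-rate formulas, one for each of MF, ZF and RZF. The main result, and the one with the most demanding proof, is the RZF formula [3, Thm. 3].

That formula belongs to a well-developed line of work. RZF was introduced by Peel, Hochwald and Swindlehurst [4], and its large-system SINR without caches was found by Nguyen and Evans [5]. Wagner *et al.* [6] extended the analysis to correlated channels and imperfect channel state information (CSI), and Geraci *et al.* [7] extended it to confidential messages. For i.i.d. channels, the standard argument, which [3] follows, has five steps:

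1. Remove one user by a matrix inversion identity.
2. Replace two quadratic forms by traces, using the trace lemma.
3. Restore the user by rank-one perturbation bounds, for both the resolvent and its square.
4. Evaluate the first trace by the Marchenko–Pastur law.
5. Differentiate that limit to evaluate the second trace.

The tools behind steps 2–4 are usually quoted from a text such as [8]. The Householder-based analysis of Wu *et al.* [9] takes another route, but it acts on the singular vectors of the channel and still needs the limiting behavior of the singular values.

A separate line of work reduces a Gaussian matrix to bidiagonal form. The reduction is that of Golub and Kahan [10]. The law of the resulting entries was found by Silverstein [11] and developed by Dumitriu and Edelman [12]. The entries converge to constants, a fact used by Duy [13] for spectral measures, and by Deift and Trogdon [14] and Paquette and Trogdon [15] for iterative linear solvers. In method, [14] and [15] are the works closest to ours. Bidiagonalization is also a standard way to solve regularized least-squares problems numerically [16].

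This raises a natural question: can one find the RZF beam itself, without studying the spectrum of the channel? We show that one can. For the limiting bidiagonal matrix the beam is exactly a geometric sequence, and a deterministic inequality transfers this solution to the actual channel. Neither the limiting formulas nor the bidiagonal model is new. Our contribution is this direct comparison, which replaces all five steps above. We prove the bidiagonal reduction as well, so no result of random matrix theory is assumed.

*Structure of Paper and Current Contributions:* Section II recalls the model. Section III states the three sum-rate theorems, numbered as in [3], with error terms added for MF and RZF. Section IV recovers the optimal loads of [3], and Section V concludes. Appendix I treats MF. Appendix II contains the main proof.

*Notations:* We write $\mathbf e_1$ for the first standard basis vector and $\|\cdot\|$ for the Euclidean norm. The superscripts $T$, $*$ and $H$ denote the transpose, the conjugate and the conjugate transpose. For a scalar random variable, $\|X\|_4\triangleq(\mathbb E|X|^4)^{1/4}$. We write $\Gamma(m)$ for the law of the squared norm of $m$ i.i.d. $\mathcal{CN}(0,1)$ variables, with $\Gamma(0)$ the point mass at $0$. If $\xi\sim\Gamma(m)$, then

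$$
\mathbb E\,\xi=m,\qquad \operatorname{Var}\xi=m,\qquad \mathbb E(\xi-m)^4=3m^2+6m\le 9m^2. \tag{1}
$$

Constants implied by $O(\cdot)$ are deterministic and depend only on the fixed parameters $c,P_t,G,\lambda$ introduced below.

## II. System Model and Problem Description

### A. System Model

We use the model of [3]. A base station with $L$ antennas and average power $P_t$ serves $G$ groups at once, each made up of $Q$ single-antenna users. The noise has unit variance. Group $\psi$ has a channel matrix $\mathbf H_\psi\in\mathbb C^{Q\times L}$ with i.i.d. $\mathcal{CN}(0,1)$ entries, a precoder $\mathbf V_\psi\in\mathbb C^{L\times Q}$, and a vector $\mathbf s_\psi$ of independent unit-power Gaussian symbols. The transmitted signal is

$$
\mathbf x=\frac{\rho}{\sqrt G}\sum_{\psi=1}^G\mathbf V_\psi\mathbf s_\psi,\qquad \rho^2=\frac{P_t}{\mathbb E\operatorname{Tr}\{\mathbf V_\psi^H\mathbf V_\psi\}} .
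$$

### B. Cache-Aided Reception and Precoding

Each user has cached the symbols sent to the other $G-1$ groups and subtracts their contribution. We may therefore study a single group and drop the index $\psi$. If $\mathbf H$ has rows $\mathbf h_k^T$ and $\mathbf V$ has columns $\mathbf v_k$, then

$$
\mathrm{SINR}_k=\frac{\rho^2|\mathbf h_k^T\mathbf v_k|^2}{G+\rho^2\sum_{\vartheta\ne k}|\mathbf h_k^T\mathbf v_\vartheta|^2}. \tag{2}
$$

The three precoders are

$$
\mathbf V=\begin{cases}\mathbf H^H, & \text{MF},\\ \mathbf H^H(\mathbf H\mathbf H^H)^{-1}, & \text{ZF},\\ \mathbf H^H(\mathbf H\mathbf H^H+\lambda L\,\mathbf I)^{-1}, & \text{RZF}.\end{cases}
$$

We allow any fixed $\lambda>0$. The choice made in [3] is $\lambda=1/P_t$.

**Definition 1** (Average sum-rate). The average sum-rate $\bar R(G,Q)$ is the sum of $\mathbb E\ln(1+\mathrm{SINR})$ over the $GQ$ served users.

Permuting the rows of $\mathbf H$ permutes the columns of $\mathbf V$ in the same way. All users are therefore statistically identical, and

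$$
\bar R(G,Q)=GQ\;\mathbb E\ln(1+\mathrm{SINR}_1),\qquad \rho^2=\frac{P_t}{Q\,\mathbb E\|\mathbf v_1\|^2}. \tag{3}
$$

## III. Analysis of the Average Rate and of the Effective Gain

We fix $c>0$, $P_t>0$ and $G\ge1$, and let $L\to\infty$ with $Q=cL$ an integer. The asymptotic formulas of [3] concern the sum-rate divided by $L$, as its Appendix I and the footnote to its Theorem 3 make explicit. Remark 2 below shows that this normalization is necessary.

### A. MF Precoding

**Theorem 1.** *Under MF precoding,*

$$
\frac{\bar R^{\rm MF}(G,cL)}{L}=cG\ln\Big(1+\frac1c\,\frac{P_t}{P_t+G}\Big)+O(L^{-1}).
$$

*Proof:* See Appendix I. ∎

### B. ZF Precoding

The ZF formula is exact. For completeness we include the classical argument.

**Theorem 2.** *For $c\in(0,1)$,*

$$
\bar R^{\rm ZF}(G,Q)=GQ\ln\Big(1+\frac{P_t}{G}\Big(\frac1c-1\Big)\Big).
$$

*Proof:* Since $\mathbf H\mathbf V=\mathbf I$, we have $\mathrm{SINR}_1=\rho^2/G$. The vector $\mathbf v_1$ lies in the span of $\mathbf h_1^*,\dots,\mathbf h_Q^*$, is orthogonal to $\mathbf h_2^*,\dots,\mathbf h_Q^*$, and satisfies $\mathbf h_1^T\mathbf v_1=1$. Hence $\mathbf v_1=\mathbf q/\|\mathbf q\|^2$, where $\mathbf q$ is the component of $\mathbf h_1^*$ orthogonal to $\mathbf h_2^*,\dots,\mathbf h_Q^*$. As $\|\mathbf q\|^2\sim\Gamma(L-Q+1)$, we get $\mathbb E\|\mathbf v_1\|^2=1/(L-Q)$. Now apply (3). ∎

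### C. RZF Precoding

Let $t$ be the solution in $(0,1)$ of

$$
\lambda(1-t)=t\big(1-c(1-t)\big). \tag{4}
$$

There is exactly one, because (4) is quadratic in $t$ and the difference of its two sides changes sign between $0$ and $1$. Define

$$
r\triangleq\sqrt c\,(1-t),\qquad \sigma\triangleq\frac{P_t}{c}\cdot\frac{1-r^2}{G+P_t\,t^2}. \tag{5}
$$

By (4) we have $c(1-t)<1$, and so $0<r<1$.

**Theorem 3.** *Under RZF precoding, for any $c,\lambda>0$, the SINR of each fixed user converges almost surely to $\sigma$, and*

$$
\frac{\bar R^{\rm RZF}(G,cL)}{L}=cG\ln(1+\sigma)+O(L^{-1/2}). \tag{6}
$$

*For $\lambda=1/P_t$, the limit is the one given in [3, Thm. 3]:*

$$
\sigma=\frac{a^2p^2/G}{(1+a)^2+P_t/G}, \tag{7}
$$

*where, with $D\triangleq\sqrt{(1-c)^2P_t^2+2(1+c)P_t+1}$,*

$$
a\triangleq\frac{D+(1-c)P_t-1}{2},\qquad p^2\triangleq\frac{P_t}{a-\frac{P_t}{2}\Big(\frac{P_t(1-c)^2+c+1}{D}+1-c\Big)}. \tag{8}
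$$

*Proof:* See Appendix II. ∎

**Remark 1.** The proof explains the terms of (5). In suitable coordinates, $\sqrt L\,\mathbf v_1$ is close to $(1-t)(1,-r,r^2,\dots)$. The factor $1-r^2$ comes from normalizing this vector, and $t$ is the amount by which the useful gain $\mathbf h_1^T\mathbf v_1$ falls short of $1$. Setting $t=1$ or $t=0$ in (5) gives the SINR of Theorem 1 or Theorem 2, respectively.

**Example 1.** Take $c=1$, $P_t=2$ and $\lambda=1/2$. Then $t=r=1/2$, and (5) gives $\sigma=3/(2G+1)$. In (8) we find $D=3$, $a=1$ and $p^2=6$, so (7) gives the same value.

### D. CSI Costs and Effective Gains

In [3], pilot overhead multiplies $\bar R$ by a deterministic factor $1-c\zeta$, where $\zeta>0$ depends on $G$, $L$ and the coherence block. The effective gain is the ratio of the resulting rate to that of a system with $G=1$. Corollaries 1–3 of [3] thus follow from Theorems 1–3 by substitution.

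## IV. Optimizing the Number of Streams

The two optimization results [3, Thms. 4 and 5] have a common proof. As in [3], we treat $c$ as continuous and maximize the closed forms. For MF, put $(\mu,\theta)=(1,\frac{P_t}{P_t+G})$ and $c_{\max}=1/\zeta$. For ZF, put $(\mu,\theta)=(1-\frac{P_t}{G},\frac{P_t}{G})$ and $c_{\max}=\min(1,1/\zeta)$.

**Theorem 4.** *The effective rate is maximized over $(0,c_{\max})$ at the unique solution in that interval of*

$$
(1-2\zeta c)\ln\Big(\mu+\frac\theta c\Big)=\frac{(1-\zeta c)\,\theta}{\mu c+\theta}.
$$

*Proof:* The effective rate is proportional to $(1-\zeta c)\varphi(c)$, where $\varphi(c)=c\ln(\mu+\theta/c)$ and $\varphi''(c)=-\theta^2/(c(\mu c+\theta)^2)<0$. Both factors are positive and concave on the interval, so their product is strictly log-concave. It tends to zero at both ends, so it has exactly one stationary point, which is its maximum. Setting the derivative to zero gives the equation. ∎

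## V. Conclusions

The RZF sum-rate of vector coded caching follows from a change of basis, an explicit geometric solution and one inequality. No limiting eigenvalue distribution is needed, no limit is differentiated, and the loads $c<1$, $c=1$ and $c>1$ are treated together. The argument does use the unitary invariance of i.i.d. Rayleigh fading, which is the model of [3]. It does not replace the resolvent methods of [6] for correlated or non-Gaussian channels.

## Appendix I: Proof of Theorem 1

Define $X$ and $Y$ by

$$
LX=\|\mathbf h_1\|^2,\qquad LY=\sum_{\vartheta\ne1}\frac{|\mathbf h_1^T\mathbf h_\vartheta^*|^2}{\|\mathbf h_1\|^2}.
$$

Then $LX\sim\Gamma(L)$, and conditioning on $\mathbf h_1$ shows that $LY\sim\Gamma(Q-1)$, independently of $X$. Here $\rho^2=P_t/(QL)$. With $\kappa\triangleq P_t/(cG)$, equation (2) gives $\ln(1+\mathrm{SINR}_1)=F(X,Y)$, where

$$
F(x,y)\triangleq\ln(1+\kappa xy+\kappa x^2)-\ln(1+\kappa xy).
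$$

For $x,y\ge0$, both logarithms have arguments at least $1$, so every derivative of $F$ is bounded by a polynomial. Expand $F$ to first order at $(1,c)$. The linear term has mean $-F_y(1,c)/L$. The remainder is at most a polynomial in $X,Y$ times $(X-1)^2+(Y-c)^2$.

Each moment of $X$ and $Y$ is bounded in $L$, and (1) shows that $\|X-1\|_4$ and $\|Y-c\|_4$ are $O(L^{-1/2})$. By Cauchy–Schwarz, the remainder has mean $O(L^{-1})$. Therefore

$$
\mathbb E F(X,Y)=F(1,c)+O(L^{-1})=\ln\Big(1+\frac1c\,\frac{P_t}{P_t+G}\Big)+O(L^{-1}),
$$

and (3) finishes the proof. ∎

**Remark 2.** Expanding one order further leaves a remainder of mean $O(L^{-3/2})$, by Hölder's inequality. This gives

$$
\bar R^{\rm MF}-GQ\,F(1,c)\to cG\big(\tfrac12F_{xx}+\tfrac c2F_{yy}-F_y\big)(1,c).
$$

As $P_t\to0$, this limit equals $P_t+O(P_t^2)$, so it is nonzero for small $P_t$. An additive $o(1)$ error in the unnormalized sum-rate is therefore impossible in general.

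## Appendix II: Proof of Theorem 3

We first express the SINR through one linear system. Two lemmas then simplify this system and solve it approximately, after which we take the limit.

### A. The SINR Through One Linear System

Put $\mathbf A=\mathbf H/\sqrt L$, and define

$$
\mathbf w\triangleq\lambda(\mathbf A\mathbf A^H+\lambda\mathbf I)^{-1}\mathbf e_1,\qquad \mathbf u\triangleq\sqrt L\,\mathbf v_1=\mathbf A^H\mathbf w/\lambda .
$$

Equivalently, $(\mathbf w,\mathbf u)$ is the unique solution of

$$
\mathbf w+\mathbf A\mathbf u=\mathbf e_1,\qquad \lambda\mathbf u=\mathbf A^H\mathbf w. \tag{9}
$$

The definition of $\mathbf w$ gives $0<w_1\le1$ and $\|\mathbf w\|\le1$. From (9), $\lambda\|\mathbf u\|^2=w_1-\|\mathbf w\|^2\le1$.

The matrix $\mathbf H\mathbf V=\mathbf I-\lambda(\mathbf A\mathbf A^H+\lambda\mathbf I)^{-1}$ is Hermitian with first column $\mathbf e_1-\mathbf w$. Its first row, which lists the gains $\mathbf h_1^T\mathbf v_\vartheta$, is therefore $(\mathbf e_1-\mathbf w)^H$. Equations (2) and (3) become

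$$
\mathrm{SINR}_1=\frac{\rho^2(1-w_1)^2}{G+\rho^2(\|\mathbf w\|^2-w_1^2)},\qquad \rho^2=\frac{P_t}{c\,\mathbb E\|\mathbf u\|^2}. \tag{10}
$$

### B. Two Lemmas

The first lemma is the classical bidiagonal reduction [10]–[12].

**Lemma 1.** *There are unitary matrices $\mathbf U_1,\mathbf U_2$, depending on $\mathbf H$, such that $\mathbf U_1\mathbf e_1=\mathbf e_1$ and $\mathbf U_1\mathbf H\mathbf U_2$ is lower bidiagonal. For $j\le\min(Q,L)$, its $(j,j)$ entry is $\sqrt{\xi_j}$ and its $(j+1,j)$ entry, if there is one, is $\sqrt{\eta_j}$, where $\xi_j\sim\Gamma(L-j+1)$ and $\eta_j\sim\Gamma(Q-j)$.*

*Proof:* Multiply $\mathbf H$ on the right by a unitary matrix that depends only on the first row and turns it into $(\sqrt{\xi_1},0,\dots,0)$. By independence and unitary invariance, the other rows remain i.i.d. $\mathcal{CN}(0,1)$.

Next, multiply these other rows on the left by a unitary matrix that depends only on their first column and turns it into $(\sqrt{\eta_1},0,\dots,0)^T$. For the same reason, the lower right $(Q-1)\times(L-1)$ block remains i.i.d. $\mathcal{CN}(0,1)$.

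If this block is nonempty, apply the lemma to it by induction. Its left factor fixes its first coordinate, so the row and column already reduced are unchanged. ∎

The second lemma is deterministic and is the core of the proof. We pad matrices and vectors with zeros, so that all vectors lie in $\ell^2$. Let

$$
\mathbf g\triangleq(1,-r,r^2,-r^3,\dots)^T,\qquad\text{so that}\qquad\|\mathbf g\|^2=\frac1{1-r^2}.
$$

**Lemma 2.** *Let $\mathbf B$ be a finite real lower bidiagonal matrix with diagonal $(d_j)$ and subdiagonal $(f_j)$, both extended by zeros. Let $(\mathbf w,\mathbf u)$ solve (9) with $\mathbf A=\mathbf B$. Then*

$$
\|\mathbf w-t\mathbf g\|^2+\lambda\|\mathbf u-(1-t)\mathbf g\|^2\le\Big(1+\frac1\lambda\Big)\varepsilon^2,
$$

*where*

$$
\varepsilon\triangleq\sum_{j\ge1}r^{j-1}\big(|d_j-1|+|f_j-\sqrt c|\big).
$$

*Proof:* Let $\mathbf S$ be the downward shift on $\ell^2$, and let $\mathbf B_0=\mathbf I+\sqrt c\,\mathbf S$. Since $r\mathbf S\mathbf g=\mathbf e_1-\mathbf g$ and $\mathbf S^T\mathbf g=-r\mathbf g$, the vectors $\mathbf w_0=t\mathbf g$ and $\mathbf u_0=(1-t)\mathbf g$ satisfy

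$$
\mathbf w_0+\mathbf B_0\mathbf u_0=\mathbf g+r\mathbf S\mathbf g=\mathbf e_1,\qquad \mathbf B_0^T\mathbf w_0=t\big(1-c(1-t)\big)\mathbf g=\lambda\mathbf u_0,
$$

where the last equality is (4). They thus solve (9) exactly for $\mathbf B_0$.

Put $\boldsymbol\Delta=\mathbf B-\mathbf B_0$, $\tilde{\mathbf w}=\mathbf w-\mathbf w_0$ and $\tilde{\mathbf u}=\mathbf u-\mathbf u_0$, all of which are real. Subtracting the two systems gives

$$
\tilde{\mathbf w}+\mathbf B\tilde{\mathbf u}=-\boldsymbol\Delta\mathbf u_0,\qquad \lambda\tilde{\mathbf u}-\mathbf B^T\tilde{\mathbf w}=\boldsymbol\Delta^T\mathbf w_0 .
$$

Take the inner product of the first equation with $\tilde{\mathbf w}$ and of the second with $\tilde{\mathbf u}$, and add. The terms containing $\mathbf B$ cancel, leaving

$$
\|\tilde{\mathbf w}\|^2+\lambda\|\tilde{\mathbf u}\|^2=-\tilde{\mathbf w}^T\boldsymbol\Delta\mathbf u_0+\tilde{\mathbf u}^T\boldsymbol\Delta^T\mathbf w_0 .
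$$

By Cauchy–Schwarz, the left side is at most $\|\boldsymbol\Delta\mathbf u_0\|^2+\|\boldsymbol\Delta^T\mathbf w_0\|^2/\lambda$. Each of these two norms is at most $\varepsilon$, as one sees by summing the absolute values of the entries. ∎

### C. Passing to the Limit

Let $\mathbf B=\mathbf U_1\mathbf A\mathbf U_2$, with $\mathbf U_1,\mathbf U_2$ from Lemma 1. Replacing $\mathbf A$ by $\mathbf B$ in (9) replaces $(\mathbf w,\mathbf u)$ by $(\mathbf U_1\mathbf w,\mathbf U_2^H\mathbf u)$. This preserves $w_1$, $\|\mathbf w\|$ and $\|\mathbf u\|$. These three numbers are bounded by constants, so Lemma 2 yields

$$
w_1=t+O(\varepsilon),\qquad \|\mathbf w\|^2=\frac{t^2}{1-r^2}+O(\varepsilon),\qquad c\|\mathbf u\|^2=\frac{r^2}{1-r^2}+O(\varepsilon). \tag{11}
$$

We next bound $\varepsilon$. For $j\le\min(Q,L)$ we have $d_j^2=\xi_j/L$ and $f_j^2=\eta_j/L$. By (1) and the inequality $|\sqrt x-\sqrt y|\le|x-y|/\sqrt y$,

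$$
\|d_j-1\|_4\le\sqrt{\frac3L}+\frac jL,\qquad \|f_j-\sqrt c\|_4\le\sqrt{\frac3L}+\frac{j}{L\sqrt c}.
$$

For larger $j$, the two deviations equal $1$ and $\sqrt c$, while $j/L>\min(1,c)$. Both norms are thus $O(j/\sqrt L)$ for every $j\ge1$. Since $\sum_j jr^{j-1}<\infty$, the triangle inequality gives

$$
\|\varepsilon\|_4=O(L^{-1/2}). \tag{12}
$$

Taking expectations in the last relation of (11), we get

$$
\rho^2=\rho_0^2+O(L^{-1/2}),\qquad \rho_0^2\triangleq P_t\,\frac{1-r^2}{r^2}.
$$

Now substitute (11) into (10). The denominator there is at least $G$, and $\|\mathbf w\|^2-w_1^2=t^2r^2/(1-r^2)+O(\varepsilon)$. Hence

$$
\mathrm{SINR}_1=\frac{\rho_0^2(1-t)^2}{G+P_t\,t^2}+O(\varepsilon+L^{-1/2})=\sigma+O(\varepsilon+L^{-1/2}). \tag{13}
$$

By (12), $\|\mathrm{SINR}_1-\sigma\|_4=O(L^{-1/2})$. Since $\ln(1+x)$ is $1$-Lipschitz for $x\ge0$, equation (3) gives (6).

For each $\delta>0$, Markov's inequality gives $\Pr\{|\mathrm{SINR}_1-\sigma|>\delta\}=O(\delta^{-4}L^{-2})$, which is summable in $L$. The Borel–Cantelli lemma then gives almost sure convergence, however the channels for different $L$ are coupled.

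### D. The Closed Form for $\lambda=1/P_t$

It remains to rewrite $\sigma$ in the notation of [3]. Put $a=(1-t)/t$ and $m=1+(1-c)a$, so that $t=1/(1+a)$ and $r^2=ca^2/(1+a)^2$. Equation (4) becomes $a(1+a)=P_tm$, whose positive root is the number $a$ in (8).

Thus $D=2a+1-(1-c)P_t$, and substitution gives

$$
P_t(1-c)^2+c+1+(1-c)D=2m,\qquad D=1+a+\frac{ca}{m}.
$$

The denominator of $p^2$ in (8) is therefore

$$
a-\frac{P_tm}{D}=\frac{a(D-1-a)}{D}=\frac{ca^2}{mD}=\frac{ca^2}{(1+a)^2-ca^2}=\frac{r^2}{1-r^2}.
$$

Hence $p^2=\rho_0^2$. Multiplying the numerator and denominator of the fraction in (13) by $(1+a)^2/G$ gives (7). ∎

**Remark 3.** Two variants of the theorem follow from the same estimates.

*(a) Instantaneous sum-rate.* The average of the $GQ$ instantaneous rates is within $O(L^{-1/2})$ of $\ln(1+\sigma)$ in $\|\cdot\|_4$, by the triangle inequality. It therefore also converges almost surely.

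*(b) Per-realization power normalization.* Appendix II of [3] computes with $\rho^2=P_t/\nu$, where $\nu=\operatorname{Tr}\{\mathbf V^H\mathbf V\}$ is not averaged. Theorem 3 holds in this case too.

Indeed, $\nu$ is an average of $Q$ variables distributed as $c\|\mathbf u\|^2$. Hence $\|\nu-\nu_0\|_4=O(L^{-1/2})$ with $\nu_0=r^2/(1-r^2)$, and the event $\{\nu<\nu_0/2\}$ has probability $O(L^{-2})$. Outside this event, (13) holds with the additional error $O(|\nu-\nu_0|)$, which gives almost sure convergence as before. On this event, use $\ln(1+\mathrm{SINR}_1)\le\sqrt{\mathrm{SINR}_1}\le\sqrt{P_t}\,\|\mathbf h_1\|$. By Cauchy–Schwarz, its contribution to the mean rate is $O(\sqrt L\cdot L^{-1})$, so (6) is unchanged.
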